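\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ks}{\operatorname{ks}}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sp}{\operatorname{Sp}}

\begin{document}

\title{A short proof of uniqueness for surfaces with simply-connected complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a simply-connected 4-manifold with boundary $S^3$. Pyronneau proved that a locally flat oriented surface in $X$ with simply-connected complement, bounded by a given knot, is determined up to topological isotopy rel.\ boundary by its genus and homology class. We give a short proof. It consists of writing down a Lagrangian in the second homology of the union of two surface exteriors and applying Wall's construction of $h$-cobordisms.
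\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Boyer \cite[Theorem F]{Boy93}, genus and homology class determine a closed oriented surface with simply-connected complement in a closed simply-connected 4-manifold, up to topological isotopy. Pyronneau \cite{Pyr26} recently established the analogue for surfaces bounded by a knot. This article gives a simpler proof of Pyronneau's theorem. Throughout, $X$ is a compact, simply-connected 4-manifold with boundary $S^3$.

\begin{theorem}[{\cite[Theorem 1.1]{Pyr26}}]\label{main}
Let $F_1,F_2\subset X$ be oriented genus $g$ surfaces bounded by the same knot $K\subset S^3$. If $[F_1]=[F_2]\in H_2(X,\partial X)$ and $\pi_1(X\setminus F_i)=1$ for $i=1,2$, then an ambient isotopy of $X$ rel.\ boundary carries $F_1$ to $F_2$.
\end{theorem}

The proof also controls the induced map of surfaces. Call a homeomorphism $h\colon F_1\to F_2$ \emph{admissible} if it is the identity on $K$ and, in case the surfaces are characteristic, preserves their Rokhlin forms (see Section~\ref{sec:rokhlin}).

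\begin{theorem}\label{param}
Under the hypotheses of Theorem~\ref{main}, every admissible homeomorphism $F_1\to F_2$ extends to a homeomorphism of $X$ that is isotopic to the identity rel.\ boundary.
\end{theorem}

For $F_1=F_2$ this recovers the flexibility theorem \cite[Theorem 4.3]{Pyr26}. The proof has three steps. Write $M_i$ for the exterior of $F_i$.
\begin{enumerate}
\item The group $H_2(M_i,\partial M_i)$ has a basis consisting of punctured closed surfaces in $X$ and surfaces bounded by curves on $F_i$.
\item Glue the exteriors to form $Z=M_1\cup -M_2$, in such a way that corresponding basis elements join up to closed surfaces. After adding rim tori, these span a Lagrangian $L\subset H_2(Z)$.
\item Fill in $Z$ by a 5-manifold that kills $L$. This is an $h$-cobordism, and the resulting homeomorphism $M_1\to M_2$ matches the two bases. Its extension to $X$ therefore acts trivially on homology, and so is isotopic to the identity.
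\end{enumerate}

\subsection*{Previous proofs and related uniqueness results}
The plan of extending a map of tubular neighborhoods over the exteriors and then applying an isotopy theorem is that of \cite{Boy93,Pyr26}, as is the matching of Rokhlin forms. The difference lies in the extension. Those papers construct an isometry $H_2(M_1)\to H_2(M_2)$, make it compatible with the boundary map, and remove the obstruction to realizing it given by Boyer's classification of simply-connected 4-manifolds with boundary \cite{Boy86}. In \cite{Pyr26} this requires the homology of $\partial M_i$, the intersection form of $M_i$, and a comparison of spin structures through Kirby--Taylor forms. It also requires separate arguments according to whether the Euler number vanishes, whether $M_i$ is spin, and whether $X$ is spin.

Working with a basis of \emph{relative} homology lets us write down $L$ directly, and all of these steps disappear, including the appeal to Boyer's classification. The only case distinction left is the one in the definition of admissibility. Our deep inputs are Freedman's classification of \emph{closed} simply-connected 4-manifolds, the $h$-cobordism theorem, Rokhlin's congruence, and the isotopy theorem also used in \cite{Pyr26}. The passage from a Lagrangian to an $h$-cobordism is Wall's argument \cite{Wal64}, whose relative form underlies \cite{Boy86}; we prove the version we need in full. The moves on membranes in Section~\ref{sec:clean} are classical \cite{FK78,Mat86}.

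Lee and Wilczy\'nski \cite{LW90} studied spheres whose complements have cyclic fundamental group. Sunukjian \cite{Sun15} gave another approach to the closed case, building a concordance by ambient spin surgery on a 3-manifold in $X\times I$. Hellsten \cite{Hel26} extended the concordance theorem to surfaces with boundary, and Pencovitch \cite{Pen26} adapted these methods to prove uniqueness up to homeomorphism for surfaces with boundary and finite cyclic group, under further hypotheses that include indefiniteness. We use neither concordance nor ambient surgery on 3-manifolds.

\subsection*{Organization}
Sections~\ref{sec:homology}, \ref{sec:lagrangian} and~\ref{sec:proof} carry out steps (1), (2) and (3), respectively.

\subsection*{Conventions}
Manifolds are topological, compact and oriented, and embeddings are locally flat. The surfaces $F_i$ are connected and properly embedded, and $\partial F_i=K$ as oriented manifolds. We identify $H_2(X)$ with $H_2(X,\partial X)$. A surface $F$ is \emph{characteristic} if $x\cdot x+x\cdot[F]$ is even for every second homology class $x$, and \emph{ordinary} otherwise.

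We write $\nu F$ for a closed tubular neighborhood of $F$ extending a fixed tubular neighborhood of $K$ \cite[\S9.3]{FQ90}. The exteriors of $F$ and $K$ are denoted $X_F$ and $E_K$. Since $X_F$ is smoothable away from a point \cite[\S8.2]{FQ90}, smooth general position applies to all auxiliary surfaces. The Kirby--Siebenmann invariant $\ks\in\Z/2$ vanishes on smoothable 4-manifolds and is additive under gluing along boundary components \cite[\S10.2]{FQ90}.

\section{The relative homology of a surface exterior}\label{sec:homology}

Let $F\subset X$ be a genus $g$ surface with boundary $K$ and $\pi_1(X_F)=1$, and put $\alpha=[F]$. A meridian of $F$ bounds in $X_F$. Adding a normal disk gives a class
\begin{equation}\label{dual}
v\in H_2(X)\quad\text{with}\quad v\cdot\alpha=1.
\end{equation}
So $\alpha$ is primitive, and we may fix a basis $\alpha,x_1,\dots,x_n$ of $H_2(X)$. Fix also a standard basis $\gamma_1,\dots,\gamma_{2g}$ of $H_1(F)$, consisting of simple closed curves in the interior of $F$. Thus each $\gamma_k$ meets exactly one other curve $\gamma_{k^*}$, transversely in one point.

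As $F$ has boundary, its normal bundle is trivial. An oriented trivialization $\nu F=F\times D^2$ gives $\partial X_F=E_K\cup(F\times S^1)$. It also frames $K$, and \emph{this framing depends only on $\alpha$}. Indeed, closing up the disjoint surfaces $F$ and $F\times\{1\}$ in an external collar of $\partial X$ shows that $\lk(K,K\times\{1\})=-\alpha\cdot\alpha$.

Put $N=\partial X\cup\nu F$ and consider the map
\[
\rho\colon H_2(X)\longrightarrow H_2(X,N)\cong H_2(X_F,\partial X_F).
\]
It sends the class of a closed surface $S$ that meets $\nu F$ in normal disks to $[S\cap X_F]$.

\begin{lemma}\label{basis}
The kernel of $\rho$ is $\Z\alpha$. If $A_1,\dots,A_{2g}$ are surfaces in $X_F$ with $\partial A_k=\gamma_k\times\{1\}$, then
\[
\rho(x_1),\dots,\rho(x_n),\ [A_1],\dots,[A_{2g}]
\]
is a basis of $H_2(X_F,\partial X_F)$.
\end{lemma}

\begin{proof}
We have $H_*(N,\partial X)\cong H_*(F,K)$ and $H_1(X,\partial X)=0$. The exact sequence of the triple $(X,N,\partial X)$ therefore reads
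\[
H_2(F,K)\longrightarrow H_2(X)\xrightarrow{\ \rho\ }H_2(X_F,\partial X_F)\longrightarrow H_1(F,K)\longrightarrow 0.
\]
The first map has image $\Z\alpha$. The third sends the $[A_k]$ to the $[\gamma_k]$, which form a basis of $H_1(F,K)\cong H_1(F)$.
\end{proof}

\section{A Lagrangian in the union of the exteriors}\label{sec:lagrangian}

Suppose $M_1$ and $M_2$ are 4-manifolds with the same oriented boundary $Y$, and let $Z=M_1\cup_Y-M_2$. Every class in $H_2(Z)$ is represented by a cycle $A_1-A_2$, where $A_i$ is a relative cycle in $(M_i,Y)$. Define
\[
r_i\colon H_2(Z)\to H_2(M_i,Y),\qquad [A_1-A_2]\mapsto[A_i].
\]
Up to sign, $r_i$ is the natural map $H_2(Z)\to H_2(Z,M_{3-i})\cong H_2(M_i,Y)$.

\begin{definition}
A \emph{matching Lagrangian} is a subgroup $L\subset H_2(Z)$ on which the intersection form vanishes and on which both $r_1$ and $r_2$ restrict to isomorphisms $L\to H_2(M_i,Y)$.
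\end{definition}

Now let $F_1,F_2$ be as in Theorem~\ref{main}, with common class $\alpha$, exteriors $M_i=X_{F_i}$, and maps $\rho_i$ as in Section~\ref{sec:homology}. A bundle isomorphism $\bar h\colon\nu F_1\to\nu F_2$ that is the identity over $K$ combines with $\id_{E_K}$ to identify $\partial M_1$ with $\partial M_2$, and so defines a union $Z$. This section proves the following.

\begin{theorem}\label{lagrangian}
Every admissible $h\colon F_1\to F_2$ is covered by a bundle isomorphism $\bar h$, equal to the identity over $K$, for which $H_2(Z)$ contains a matching Lagrangian $L$ with this property: for each $x\in H_2(X)$ there is $\ell\in L$ with $r_1(\ell)=\rho_1(x)$ and $r_2(\ell)=\rho_2(x)$.
\end{theorem}

\subsection{The Rokhlin form}\label{sec:rokhlin}
Let $F$ be a surface in a simply-connected 4-manifold and let $\gamma$ be a simple closed curve in its interior. A \emph{membrane} for $\gamma$ is an immersed oriented surface $C$ with boundary $\gamma$ that leaves $F$ along a nowhere zero normal vector field and is otherwise transverse to $F$. Membranes exist because $\gamma$ is null-homologous in the 4-manifold.

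The normal direction of $\gamma$ in $F$ gives a section of the normal bundle of $C$ over $\partial C$. Let $e(C)\in\Z$ be the Euler number relative to this section, let $C\cdot F$ be the signed count of interior intersections, and put
\[
q(C)=e(C)+C\cdot F\in\Z/2.
\]
The next theorem is due to Rokhlin; see \cite{FK78,Mat86}. For its topological form see \cite[\S\S1--2]{CST12} or \cite[Theorem 3]{Klu20}.

\begin{theorem}\label{rokhlin}
Let $\Sigma$ be a closed connected characteristic surface in a closed simply-connected 4-manifold $V$. Then $[\gamma]\mapsto q(C)$ is a well-defined quadratic refinement $q_\Sigma$ of the intersection form on $H_1(\Sigma;\Z/2)$, and
\[
\Arf(q_\Sigma)\equiv\frac{\sigma(V)-\Sigma\cdot\Sigma}{8}+\ks(V)\pmod 2.
\]
\end{theorem}

If $F\subset X$ is characteristic with boundary $K$, then passing to the double of $(X,F)$ shows that the same formula for $q(C)$ defines a quadratic refinement $q_F$ on $H_1(F;\Z/2)$. This is the \emph{Rokhlin form} of $F$.

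\begin{lemma}\label{admissible}
There is an admissible homeomorphism $F_1\to F_2$.
\end{lemma}

\begin{proof}
The surfaces have equal genus, so some homeomorphism $F_1\to F_2$ is the identity on $K$. This settles the ordinary case.

In the characteristic case, apply Theorem~\ref{rokhlin} to $\Sigma=F_1\cup-F_2$ in $V=X\cup-X$. Here $\sigma(V)$, $\Sigma\cdot\Sigma$ and $\ks(V)$ all vanish, and $q_\Sigma=q_{F_1}\oplus q_{F_2}$. So $q_{F_1}$ and $q_{F_2}$ have the same rank and Arf invariant, and are isometric. Any isometry is induced by a homeomorphism rel.\ $K$, since the mapping class group of $F_1$ rel.\ boundary surjects onto $\Sp_{2g}(\Z)$ \cite[Theorem 6.4]{FM12} and hence onto $\Sp_{2g}(\Z/2)$.
\end{proof}

\subsection{Membranes in the exterior}\label{sec:clean}
We choose the membranes first and the trivialization of $\nu F$ afterwards.

\begin{lemma}\label{clean}
Let $F$ and $\gamma_1,\dots,\gamma_{2g}$ be as in Section~\ref{sec:homology}. There are a trivialization $\nu F=F\times D^2$ and membranes $C_k$ for the $\gamma_k$ such that $C_k\cap\nu F=\gamma_k\times[0,1]$ and, modulo $2$,
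\[
e(C_k)\equiv\begin{cases}q_F(\gamma_k)&\text{if $F$ is characteristic,}\\ 0&\text{if $F$ is ordinary.}\end{cases}
\]
\end{lemma}

\begin{proof}
Take any membrane $C_k$ for $\gamma_k$. If $F$ is ordinary, there is a closed embedded surface $S$ with $S\cdot S+S\cdot F$ odd. Tubing $C_k$ to $S$ adds this number to $q(C_k)$, so we may assume $q(C_k)=0$. In either case $q(C_k)$ now has the value required of $e(C_k)$.

A boundary twist \cite[\S1.3]{FQ90} changes $C_k\cdot F$ by $\pm1$, with the sign of our choice, and changes $e(C_k)$ by $\pm1$. It thus preserves $q(C_k)$, and we can arrange that $C_k\cdot F=0$. Remove the intersection points in canceling pairs, by tubing $C_k$ to itself along arcs in the connected surface $F\setminus\gamma_k$. This does not change $e(C_k)$. The interior of $C_k$ now misses $F$, and $e(C_k)\equiv q(C_k)$.

Each $C_k$ leaves $F$ along a nowhere zero section of $\nu F$ over $\gamma_k$. Homotopy classes of oriented trivializations of $\nu F$ form a torsor over $[F,S^1]=\Hom(H_1(F),\Z)$, and the $\gamma_k$ are a basis of $H_1(F)$. Hence there is a trivialization in which all these sections have winding number zero. An isotopy of each $C_k$ then gives $C_k\cap\nu F=\gamma_k\times[0,1]$.
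\end{proof}

No disjointness between different membranes is claimed or needed.

\subsection{The proof of Theorem~\ref{lagrangian}}
Use $h$ to identify $F_1$ and $F_2$ with one abstract surface $F$, carrying one system of curves $\gamma_k$. Lemma~\ref{clean} provides trivializations $\nu F_i=F\times D^2$ and membranes $C^i_k$. Since $h$ is admissible,
\begin{equation}\label{parity}
e(C^1_k)\equiv e(C^2_k)\pmod 2.
\end{equation}
The two trivializations induce the same framing of $K$, so after a homotopy supported near $K$ they agree over $K$. Let $\bar h$ be the identity of $F\times D^2$ in these trivializations. Then $Y=E_K\cup(F\times S^1)$. We define three families of classes in $H_2(Z)$.

\smallskip
\emph{Doubled closed surfaces.} Choose pairwise disjoint sets $P_1,\dots,P_n$ in the interior of $F$, missing the curves $\gamma_k$, with $|P_j|=|x_j\cdot\alpha|$. Represent $x_j$ by a closed surface $S^i_j\subset X$ transverse to $F_i$. After tubing away intersections of opposite sign and sliding the rest along $F_i$, we have $S^i_j\cap\nu F_i=P_j\times D^2$. All these disks meet $F_i$ with the sign of $x_j\cdot\alpha$, so their orientations agree for $i=1,2$. Put
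\[
s_j=\bigl[(S^1_j\cap M_1)\cup-(S^2_j\cap M_2)\bigr].
\]
All intersections of $S^i_j$ with $S^i_l$ lie in $M_i$; for $j=l$, use a push-off that moves $P_j$ off itself in $F$. As $M_2$ enters $Z$ with reversed orientation,
\[
s_j\cdot s_l=x_j\cdot x_l-x_j\cdot x_l=0.
\]

\emph{Doubled membranes.} Put
\[
c_k=\bigl[(C^1_k\cap M_1)\cup-(C^2_k\cap M_2)\bigr].
\]
The two halves meet along $\gamma_k\times\{1\}$, and both Euler numbers $e(C^i_k)$ are measured against the normal direction of this curve in $F\times\{1\}$. So this closed immersed surface has normal Euler number $e(C^1_k)-e(C^2_k)$. Double points contribute evenly to the self-intersection number, so $c_k\cdot c_k$ is even by \eqref{parity}.

\smallskip
\emph{Rim tori.} Put $t_k=[\gamma_{k^*}\times S^1]$. These tori lie in $Y$ and can be pushed off it, so $r_i(t_k)=0$ and $t_k\cdot t_l=0$. The surfaces representing $s_j$ and $c_l$ cross $Y$ in $P_j\times S^1$ and $\gamma_l\times\{1\}$. Hence $t_k\cdot s_j=0$ and $t_k\cdot c_l=\pm\gamma_{k^*}\cdot\gamma_l$. Orient the tori so that $t_k\cdot c_l=\delta_{kl}$.

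\smallskip
Now let $L$ be the subgroup spanned by the classes
\[
s_j'=s_j-\sum_k(s_j\cdot c_k)\,t_k,\qquad
c_k'=c_k-\frac{c_k\cdot c_k}{2}\,t_k-\sum_{l>k}(c_k\cdot c_l)\,t_l.
\]
The intersection numbers computed above give $s_j'\cdot s_l'=s_j'\cdot c_k'=c_k'\cdot c_l'=0$ for all indices. Moreover,
\[
r_i(s_j')=\rho_i(x_j),\qquad r_i(c_k')=[C^i_k\cap M_i].
\]
By Lemma~\ref{basis} these images form a basis of $H_2(M_i,Y)$, so $L$ is a matching Lagrangian. The last assertion of the theorem holds for $x=x_j$ with $\ell=s_j'$, and for $x=\alpha$ with $\ell=0$. It follows for all $x$ by linearity. \qed

\section{Proof of the main theorem}\label{sec:proof}

\subsection{From a Lagrangian to an isotopy}
Two more ingredients are needed. The first is a relative form of Wall's argument, which we prove in Section~\ref{sec:wall}.

\begin{proposition}\label{wall}
Let $M_1,M_2$ be simply-connected 4-manifolds with the same nonempty connected boundary $Y$ and with $\ks(M_1)=\ks(M_2)$. If $L\subset H_2(M_1\cup_Y-M_2)$ is a matching Lagrangian, then $\id_Y$ extends to a homeomorphism $G\colon M_1\to M_2$ with $G_*r_1(\ell)=r_2(\ell)$ for all $\ell\in L$.
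\end{proposition}

The second is Orson and Powell's extension of the isotopy theorem of Perron \cite{Per86} and Quinn \cite{Qui86}; see also \cite{GGHKP}.

\begin{theorem}[{\cite[Corollary C]{OP25}}]\label{isotopy}
A homeomorphism of $X$ that is the identity on $\partial X$ and induces the identity on $H_2(X)$ is isotopic to the identity rel.\ boundary.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{param}]
By Lemma~\ref{admissible} it suffices to prove Theorem~\ref{param}. Given an admissible $h$, take $\bar h$ and $L$ from Theorem~\ref{lagrangian}. The manifold $X$ is the union along $Y$ of a copy of $M_i$ and a smoothable neighborhood of $\partial X\cup F_i$, so $\ks(M_1)=\ks(X)=\ks(M_2)$. Let $G$ be given by Proposition~\ref{wall}. Then $\Phi=G\cup\bar h$ is a homeomorphism of $X$ that extends $h$ and is the identity on $\partial X$. By Theorem~\ref{isotopy}, it remains to show that $\Phi_*=\id$ on $H_2(X)$.

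Let $x\in H_2(X)$, and choose $\ell\in L$ with $r_i(\ell)=\rho_i(x)$ for $i=1,2$. By naturality,
\[
\rho_2(\Phi_*x)=G_*\rho_1(x)=G_*r_1(\ell)=r_2(\ell)=\rho_2(x).
\]
So Lemma~\ref{basis} gives $\Phi_*x=x+m(x)\alpha$ for some integer $m(x)$.

Now $\Phi_*$ is an isometry, and it fixes $\alpha$ because $\Phi(F_1)=F_2$. From $\Phi_*x\cdot\alpha=x\cdot\alpha$ we get $m(x)(\alpha\cdot\alpha)=0$. With $v$ as in \eqref{dual}, the equation $\Phi_*x\cdot\Phi_*v=x\cdot v$ then becomes
\[
m(x)+m(v)(x\cdot\alpha)=0.
\]
Taking $x=v$ gives $m(v)=0$, and hence $m(x)=0$ for every $x$.
\end{proof}

\subsection{Building the $h$-cobordism}\label{sec:wall}
We use two theorems of Freedman \cite{Fre82}, in the form given in \cite{FQ90}.
\begin{enumerate}
\item[(A)] If two closed simply-connected 4-manifolds have equal Kirby--Siebenmann invariants, then every isometry between their intersection forms is induced by a homeomorphism \cite[Theorem 10.1]{FQ90}.
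\item[(B)] If a simply-connected 5-dimensional $h$-cobordism is a product over the boundary of its ends, then this product structure extends over the whole cobordism \cite[Theorem 7.1A]{FQ90}.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{wall}]
The union $Z=M_1\cup_Y-M_2$ is simply-connected and $\ks(Z)=0$. Since $H_3(M_i,Y)\cong H^1(M_i)=0$, the exact sequence of $(Z,M_{3-i})$ identifies $H_2(M_{3-i})$ with $\ker r_i$. As $r_i|_L$ is an isomorphism,
\begin{equation}\label{split}
H_2(Z)=H_2(M_1)\oplus L=H_2(M_2)\oplus L.
\end{equation}
By duality, $L\cong H_2(M_1,Y)$ has the same rank as $H_2(M_1)$. Thus $L$ is a summand of half rank.

Choose a basis $\ell_1,\dots,\ell_p$ of $L$. By unimodularity there are $w_1,\dots,w_p\in H_2(Z)$ with $\ell_j\cdot w_k=\delta_{jk}$. Adding elements of $L$ to the $w_k$, we arrange that $w_j\cdot w_k=0$ for $j\ne k$ and that $w_k\cdot w_k\in\{0,1\}$. These $2p$ classes have unimodular Gram matrix, so they form a basis of $H_2(Z)$.

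Let $W$ be the boundary connected sum of $p$ linear $D^3$-bundles over $S^2$, where the $k$th bundle is trivial if $w_k\cdot w_k=0$ and nontrivial otherwise. (If $p=0$, take $W=D^5$.) Then $H_2(\partial W)$ has a basis of fiber spheres and sections with the same Gram matrix as the $\ell_k$ and $w_k$. The fiber spheres span the kernel of the surjection $H_2(\partial W)\to H_2(W)$. By (A), we can identify $Z$ with $\partial W$ so that
\[
L=\ker\bigl(H_2(Z)\to H_2(W)\bigr).
\]

By \eqref{split}, each inclusion $M_i\to W$ is an isomorphism on $H_2$. Both spaces are simply-connected and have no homology above degree $2$, since $H_3(M_i)\cong H^1(M_i,Y)=0$. So the inclusions are homotopy equivalences. After thickening $Y$ to $Y\times I\subset\partial W$, we may regard $W$ as an $h$-cobordism from $M_1$ to $M_2$ that is a product over $Y$. By (B) there is a homeomorphism $G\colon M_1\to M_2$ that extends $\id_Y$ and is homotopic in $W$, rel.\ $Y$, to the inclusion of $M_1$.

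Finally, let $\ell\in L$ and represent $r_1(\ell)$ by a relative cycle $A$. The cycle $A-G(A)$ bounds in $W$, so its class lies in $L$. This class has the same image as $\ell$ under $r_1$, so it equals $\ell$. Therefore $r_2(\ell)=[G(A)]=G_*r_1(\ell)$.
\end{proof}

\end{document}
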